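# Exact Relative Completeness of Parametric Proof Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when a universally quantified invariant of a parameterized program can be turned into a finitely generated *parametric proof space*. Cheng and Farzan showed that this is possible if the family of topologies has a finite basis. We show that some hypothesis is unavoidable, already for rings, and we replace theirs by a weaker combinatorial condition, the existence of *bounded atlases*. The condition is sufficient for relative completeness. When the nodes share a global variable it is also necessary, for every number $k\ge2$ of quantifiers. Under the usual finiteness assumption on neighbourhoods, it follows that no basis is needed for families with a homogeneous limit or for families of bounded depth. We also show that the rank in the earlier theorem cannot be lowered, and that our converse fails without a global variable.

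## 1 Introduction

This paper concerns the expressive power of *parametric proof spaces*, which Cheng and Farzan [5] introduced for proving the safety of infinite-state parameterized programs. Such a program has one instance for each member of a family $\mathcal T$ of topologies, such as stars, rings or forests. A parametric proof space is a set of Hoare triples closed under sequencing, conjunction, and the transport of triples between isomorphic neighbourhoods. It serves as a certificate when finitely many triples generate it.

The yardstick for this system is the class of *Ashcroft invariants* [2, 5]. These are inductive invariants with $k$ universal quantifiers over nodes, and $k$ is their *width*. Call $\mathcal T$ *$k$-complete* if every program over $\mathcal T$ with such an invariant is proved safe by a finitely generated proof space. The main theorem of [5] says that $\mathcal T$ is $k$-complete if it has a *finite basis of rank $k+1$*. This means that finitely many finite members have embedded copies covering every $(k+1)$-tuple of every member. The later cut-off theorem of [6] also rests on a basis of rank $k+1$.

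This hypothesis is fragile. It fails for rings, and even for stars once the threads carry a cyclic successor relation that no command can read. It can often be restored by adding substructures to the family [5], but the invariant must then be inductive on the added structures too. Is any hypothesis needed, and if so, which one?

Some hypothesis is needed: rings are not 2-complete (Proposition 2.1). To find the right one, observe that nodes which take no part in a run remain at their initial location, and their data can be quantified away. To justify one step of the run, a proof may therefore use the inductiveness of the invariant in *any* member of the family, provided that only boundedly many nodes of that member stand for nodes of the run. We call such a partly marked member a *chart*. An *atlas* is a set of charts that can follow every step.

Our main result (Theorem 4.1) concerns families with finitely many neighbourhood types in each dimension. **Bounded atlases of rank $k$ imply $k$-completeness. If $k\ge2$ and there is a global variable, the two are equivalent.** The forward direction contains the theorem of [5]. For the converse, we turn any failure of the condition into a program whose invariant is inductive because of the pigeonhole principle. Triples of bounded size cannot follow this argument, however rich the assertion language is.

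We then apply the criterion. Families with a homogeneous limit, which form the setting of the algorithms in [5], are $k$-complete for all $k$ (Corollary 6.2). So are all families of bounded depth (Theorem 6.3). On the other hand, a finite basis of rank $k$ does not suffice for width $k$ (Proposition 6.4).

Finally, we show that the global variable cannot be dropped from the converse (Proposition 6.5). We do not obtain an exact criterion for families without one, or for width 1. In those cases our condition is only proved sufficient.

## 2 An Example Incomplete Topology

In the ring topology of [5], $n\ge2$ processes alternate with $n$ data nodes around a cycle. A process $v$ accesses the variables $x_l$ and $x_r$ on its neighbours $l(v)$ and $r(v)$. Let the data domain be $\mathbb Z\cup\{\mathsf{nil}\}$, with constants $0$ and $\mathsf{nil}$ and the successor function $s$, where $s(\mathsf{nil})=\mathsf{nil}$. Every process runs the following code.

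| source | command | target |
|---|---|---|
| init | $x_l:=\mathsf{nil}$ | wait |
| wait | $x_r:=0$ | started |
| wait | assume $x_l\ne\mathsf{nil}$; $x_r:=s(x_l)$ | passed |
| wait | assume $s(x_l)=0$ | err |

A waiting process that reads $-1$ must have received it from a process that read $-2$, and so on all the way around the ring, which is absurd. An invariant can use this argument, because its inductiveness is checked on whole rings. Finitely many triples cannot, because they do not distinguish $\mathbb Z$ from a long cycle.

**Proposition 2.1.** *This program has an Ashcroft invariant of width 2, and no finitely generated proof space proves it safe.*

All proofs are in Appendix A.

## 3 Background

We work in the model of [5].

**Topologies.** A topology is a nonempty structure over a vocabulary $\mathcal V_{\sf Node}$, and its elements are *nodes*. The *neighbourhood* $N(\vec v)$ is the substructure generated by $\vec v$. We write $\vec u\simeq\vec v$ if some isomorphism $N(\vec u)\to N(\vec v)$ sends $\vec u$ to $\vec v$. This *local isomorphism* is unique.

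A family $\mathcal T$ has *finite type* if, for each $d$, the $d$-tuples of its members fall into finitely many $\simeq$-classes. Then $|N(\vec v)|$ is bounded in terms of $|\vec v|$, since distinct $c,c'\in N(\vec v)$ give $\vec vc\not\simeq\vec vc'$. Every uniformly locally finite family over a finite vocabulary, as considered in [6], has finite type.

The family has a *global node* if some term $g[x]$, for example a constant symbol, defines a constant function on each member. Its value $g$ lies in every $N(v)$.

**Programs.** Fix a data structure $\mathbb D$, a finite set of locations including $l_{\rm init}\ne l_{\rm err}$, and a finite set of commands, each with a source and a target location. Every node has a location and one variable over $\mathbb D$.

A *parameterized program* gives each node $v$ a set of available commands. It gives each indexed command $\langle\sigma:v\rangle$ a relation on the valuations $N(v)\to\mathbb D$. Both are invariant under local isomorphisms between nodes of members. A step moves $v$ from the source of an available command to its target, updates $N(v)$ according to the relation, and changes nothing else.

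Initially all nodes are at $l_{\rm init}$ and the data is arbitrary. An *error run* is a word of indexed commands that respects the control flow and ends with some node at $l_{\rm err}$. The program is *safe* if no error run can be executed.

**Invariants.** An *Ashcroft invariant of width $k$* is a sentence $\Phi=\forall u_1\dots u_k.\,\varphi$ that, on every member, holds initially, is preserved by steps, and excludes $l_{\rm err}$. The formula $\varphi$ may mention $\mathcal V_{\sf Node}$-atoms and the data and locations of node terms. It does not quantify over nodes.

**Proof spaces.** Fix a *universal structure* $\mathbb T$, that is, one containing every member as a substructure. A node of $\mathbb T$ inherits its command semantics from any $\simeq$-equivalent node of a member. If there is none, the semantics is empty.

An *assertion* is a first-order $\mathbb D$-formula applied to the variables of finitely many nodes of $\mathbb T$. We treat conjunctions as sets of conjuncts, with $\top$ the empty set. A *proof space* is a set of Hoare triples closed under three sound rules.

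- **Sequencing.** From $\{P\}\rho\{Q\}$ and $\{Q'\}\rho'\{S\}$ with $Q'\subseteq Q$, infer $\{P\}\rho\rho'\{S\}$.
- **Conjunction.** From $\{P\}\rho\{Q\}$ and $\{P'\}\rho\{Q'\}$, infer $\{P\wedge P'\}\rho\{Q\wedge Q'\}$.
- **S-param.** If $\vec v$ lists the nodes of a triple and $\vec v\simeq\vec v'$, rename $\vec v$ to $\vec v'$.

A proof space *proves the program safe* if its triples are valid and it contains $\{\top\}\rho\{\bot\}$ for every error run $\rho$.

**Definition 3.1 ($k$-Completeness).** The family $\mathcal T$ is *$k$-complete* if, for every data domain, every parameterized program over $\mathcal T$ with an Ashcroft invariant of width $k$ is proved safe by a finitely generated proof space.

Our results hold for every choice of $\mathbb T$.

## 4 Atlases

### 4.1 What a Program Can See

A command sees one neighbourhood at a time, so embeddings preserve more than a program can observe. We use weaker maps.

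An *access structure* is a set $M$ in which each $x$ has a finite $\mathcal V_{\sf Node}$-structure $N(x)$ on a subset of $M$, generated by $x$. For $y\in N(x)$, we require $N(y)$ to be the substructure of $N(x)$ generated by $y$. A subset $X$ is *closed* if $N(x)\subseteq X$ for all $x\in X$. Topologies with finite neighbourhoods are access structures, and so are their closed subsets.

**Definition 4.1 (Placement).** A *placement* is an injection $p$ between access structures whose restriction to each $N(x)$ is the local isomorphism from $x$ to $p(x)$.

A *region* of $\mathcal T$ is a finite nonempty closed subset of a member. Every run takes place inside a region.

**Definition 4.2 (Chart and View).** A *chart* of a region $R$ consists of a member $\mathbb S\in\mathcal T$, a closed *domain* $X\subseteq R$, and a placement $p:X\to\mathbb S$. Its *size* is $|X|$. The node $p(x)$ is *marked* $x$, and the other nodes of $\mathbb S$ are *blank*.

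The *view* of a tuple $\vec b\in\mathbb S^k$ is the isomorphism type of $N(\vec b)$ together with $\vec b$ and the marks on $N(\vec b)$. We say that this $k$-view *occurs* in the chart.

The member $\mathbb S$ need not contain a copy of $R$, and it may be arbitrarily large.

### 4.2 The Condition

**Definition 4.3 (Atlas).** An *atlas of rank $k$* for $R$ is a nonempty set $\mathcal A$ of charts of $R$ with the following property:

> For every $k$-view that occurs in a chart of $\mathcal A$ and every $a\in R$, the same view occurs in a chart of $\mathcal A$ whose domain contains $a$.

The *size* of $\mathcal A$ is the largest size of its charts. The family $\mathcal T$ has *bounded atlases of rank $k$* if, for some $m$, every region has an atlas of rank $k$ and size at most $m$.

The inclusion of $R$ in its own member is an atlas of size $|R|$, so only the uniform bound is at issue. By repeating entries of tuples, an atlas of rank $k$ is also one of every smaller rank.

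**Example 4.1.** Consider stars with at least two threads, arranged in a directed cycle by a binary predicate. No member embeds in another, so there is no finite basis of any rank. Placements, however, ignore the cycle. Fix the member with $k+1$ threads and take all charts in it. Given a view and a thread $a$, erase the marks outside the view and, if necessary, mark a spare thread with $a$. This is an atlas of size at most $k+2$.

**Theorem 4.1 (Exact Relative Completeness).** *Let $\mathcal T$ have finite type, and let $k\ge1$.*

1. *If $\mathcal T$ has bounded atlases of rank $k$, then it is $k$-complete.*
2. *Suppose that $k\ge2$ and $\mathcal T$ has a global node. If $\mathcal T$ does not have bounded atlases of rank $k$, then it is not $k$-complete. Moreover, one program with an invariant of width $k$ has no finitely generated proof over any expansion of its data domain.*

**Remark 1.** Any family can be given a global node. Add a node named by a new constant, and let predicates fail and functions return this node whenever it is an argument. This does not affect whether atlases are bounded, since one can mark the new node in every chart or forget it. So for *every* family of finite type and every $k\ge2$, bounded atlases characterize relative completeness for programs that may use a global variable.

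## 5 Completeness of Parametric Proof Spaces

Part 1 of Theorem 4.1 follows from Theorem 5.1, and part 2 from Lemmas 5.4 and 5.5.

### 5.1 Hoare Triples from Atlases

We state sufficiency in a form that does not require finite type.

**Theorem 5.1 (Sufficiency).** *Suppose that every $N(v)$ is finite and every region has an atlas of rank $k$. Suppose that the domains of all the charts involved, each listed in some order, fall into finitely many $\simeq$-classes. Then $\mathcal T$ is $k$-complete.*

Each view gives one assertion. We instantiate $\varphi$ at the view, put the blank nodes at $l_{\rm init}$, and quantify their data universally. The atlas property lets us carry all these assertions across each command of a run.

**Proposition 5.2.** *If $\mathcal T$ has a finite basis of rank $k+1$ consisting of finite members, then it satisfies the hypothesis of Theorem 5.1.*

Thus Theorem 5.1 contains [5, Theorem 6.5], and Example 4.1 shows that the extension is strict.

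### 5.2 A Program from the Absence of Atlases

For the rest of this section, let $\mathcal T$ have finite type and a global node $g$, and let $k\ge2$. Suppose that for each $m\ge1$ some region $R_m$ has no atlas of rank $k$ and size at most $m$. In particular $|R_m|>m$. The absence of an atlas has a finite certificate.

**Lemma 5.3.** *For each $m$ there are nodes $r_1,\dots,r_J\in R_m$ and sets of $k$-views $W_0\supseteq\dots\supseteq W_J=\varnothing$ such that every chart of $R_m$ of size at most $m$ satisfies the following.*

- *All its views lie in $W_0$.*
- *If all its views lie in $W_{j-1}$ and its domain contains $r_j$, then all its views lie in $W_j$.*

Our program follows a *script* $S_m$ with five phases.

1. $\mathsf{join}(r)$ for each $r\in R_m$.
2. $\mathsf{show}(r)$ followed by $\mathsf{differ}(r')$, for each ordered pair $r\ne r'$ in $R_m$.
3. $\mathsf{check}(r)$ for each $r\in R_m$.
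4. $\mathsf{call}(r_1),\dots,\mathsf{call}(r_J)$.
5. $\mathsf{fail}(r)$ for one $r\in R_m$.

A data value is a record. Its fields $\mathit{id}$ and $\mathit{badge}$ range over $\{\mathsf{nil}\}\cup\bigcup_mR_m$. Its fields $\mathit{hole}$, $m$, $\mathit{pc}$ and $\mathit{reg}$ range over the positive integers, and the last three are used only at $g$.

In a step, a node $v$ executes instruction number $\mathit{pc}$ of $S_m$ and increments $\mathit{pc}$. The step is disabled if there is no such instruction or its test fails.

| instruction | test | effect |
|---|---|---|
| $\mathsf{join}(r)$ | $v\simeq r$ and $\mathit{hole}(v)\le m$ | $\mathit{id}(v):=r$, and $\mathit{badge}(u):=\mathsf{nil}$ for all $u\in N(v)$ |
| $\mathsf{show}(r)$ | $\mathit{id}(v)=r$ | $\mathit{badge}(v):=r$ and $\mathit{reg}:=\mathit{hole}(v)$ |
| $\mathsf{differ}(r)$ | $\mathit{id}(v)=r$ and $\mathit{hole}(v)\ne\mathit{reg}$ | none |
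| $\mathsf{check}(r)$ | $\mathit{id}(v)=r$, there is a local isomorphism $\beta$ from $r$ to $v$, and $\mathit{badge}(\beta x)=x$ for all $x\in N(r)$ | none |
| $\mathsf{call}(r)$, $\mathsf{fail}(r)$ | $\mathit{id}(v)=r$ | none |

There are three commands, available at every node.

- The first leads from $l_{\rm init}$ to a location $l_{\rm on}$ and executes $\mathsf{join}$ instructions.
- The second leads from $l_{\rm on}$ to $l_{\rm err}$ and executes $\mathsf{fail}$.
- The third loops at $l_{\rm on}$ and executes all other instructions.

Local isomorphisms preserve this semantics, so we have a single parameterized program $\mathcal P^*$. The initial data selects $m$. The data vocabulary consists of finitely many relations, enough to express the commands and the invariant below.

**Lemma 5.4.** *$\mathcal P^*$ has an Ashcroft invariant of width $k$.*

The idea is that after phase 3 the nodes at $l_{\rm on}$ form a chart of $R_m$. They occupy distinct holes, so this chart has size at most $m$. Each call then eliminates views, until none is left.

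### 5.3 No Finite Set of Triples Suffices

Let $\rho_m$ be the error run in which each instruction of $S_m$ is executed by the node that it names. It asks for more than $m$ nodes to occupy distinct holes out of $m$.

**Lemma 5.5.** *Over any expansion of the data domain, a valid finitely generated proof space contains $\{\top\}\rho_m\{\bot\}$ for only finitely many $m$.*

## 6 Topologies With and Without Bounded Atlases

### 6.1 Limits

An access structure $M$ is *oligomorphic* if its group of bijective placements has finitely many orbits on $M^d$ for every $d$.

**Lemma 6.1.** *Let $\mathcal T$ have finite type. Let $M$ be an oligomorphic access structure, each of whose finite closed subsets can be placed in a member. For every $k$ there is an $m$ such that every region that can be placed in $M$ has an atlas of rank $k$ and size at most $m$.*

A *limit* of $\mathcal T$ [5] is a structure into which every member embeds, and whose finitely generated substructures embed into members. It is *homogeneous* if its local isomorphisms extend to automorphisms. A homogeneous limit of a family of finite type has finitely many orbits of $d$-tuples for each $d$. Lemma 6.1 and Theorem 4.1 therefore give the following.

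**Corollary 6.2.** *A family of finite type with a homogeneous limit is $k$-complete for every $k$.*

### 6.2 Bounded Depth

The *access graph* of a topology joins each $v$ to the other nodes of $N(v)$. A family has *bounded depth* if the lengths of simple paths in its access graphs are bounded.

**Theorem 6.3.** *A family of finite type and bounded depth has bounded atlases of every rank. Hence it is $k$-complete for every $k$.*

This covers every subfamily of the stars or of the fixed-height forests of [5]. It still applies after adding finitely many arbitrary predicates, such as orders, successor relations or endpoint markers.

### 6.3 Sharpness

Let $\mathcal R$ be the family of rings with a global node adjoined. Let $\mathcal R_k$ also contain the substructures of these rings that are generated by $k$ nodes. These substructures form a basis of rank $k$ for $\mathcal R_k$, finite up to isomorphism.

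**Proposition 6.4.** *For $k\ge2$, neither $\mathcal R$ nor $\mathcal R_k$ is $k$-complete.*

So the rank $k+1$ in [5] cannot be lowered to $k$. The hierarchy is also strict, since $\mathcal R_k$ is $(k-1)$-complete.

For the last example, take every finite tree with at least one edge, under every orientation of its edges. Make each vertex a data node, and each edge a process whose ends are given by $l$ and $r$. Add a ternary predicate saying that one node lies on the path between two others in the access graph. Call this family $\mathcal B$. It has finite type and no global node.

**Proposition 6.5.** *The family $\mathcal B$ is $k$-complete for every $k$, but it does not have bounded atlases of any rank $k\ge2$.*

Without a global variable, a proof can run several disjoint copies of a command side by side. This is why Theorem 4.1(2) needs its hypothesis.

## 7 Related Work

**Completeness of Proof Spaces.** Farzan, Kincaid and Podelski [10] introduced proof spaces and proved relative completeness for stars. The closest work is [5]. We take from it the model, and the plan of turning initiation, consecution and safety into three kinds of triples. Its triples come from members that embed in the instance being verified. Ours come from charts, which need not embed there.

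**Local Reasoning and Cut-Offs.** Hoenicke, Majumdar and Podelski [12] give a compositional method that is complete for Ashcroft invariants on stars. Cheng and Farzan [6] extend it to families that contain a basis. Ashmore, Gurfinkel and Trefler [3] prove a completeness result under a semantic condition on the invariant, whereas our condition refers only to the topologies. Our views are related to the view abstraction of Abdulla, Haziza and Holík [1]. Delpy, Muscholl and Sutre [8] study the complexity of safety for finite-state processes on trees of bounded depth.

**Pebble Games and Model Theory.** Atlases resemble winning strategies in the existential pebble games of Kolaitis and Vardi [13]. Lemma 5.5 adapts the standard strategy for the pigeonhole principle in these games; see Atserias and Dalmau [4]. The use of algebraic closure in Lemma 6.1 is inspired by Cherlin, Shelah and Shi [7]. The forest argument for Theorem 6.3 builds on the ideas of Ding's well-quasi-ordering theorem [9].

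## A Proofs

### A.1 Proofs from Section 2

**Proof of Proposition 2.1.** The invariant says the following for all processes $u,v$.

- (a) $v$ is not at err.
- (b) If $r(u)=l(v)$, $v$ has left init, and $x_l(v)\ne\mathsf{nil}$, then $u$ is at started or passed.
- (c) If $u$ is at started, then $x_r(u)\in\{\mathsf{nil},0\}$. If $u$ is at passed, then $x_l(u)\ne\mathsf{nil}$ and $x_r(u)\in\{\mathsf{nil},s(x_l(u))\}$.

It holds initially. Part (b) is preserved because $v$ clears $x_l(v)$ on leaving init, and the only other writer is $u$, which then stays at started or passed.

Part (c) is established when $u$ writes. Afterwards its right neighbour can only set $x_r(u)$ to $\mathsf{nil}$. If $u$ is at passed, then by (b) its left neighbour can no longer write.

For (a), suppose that $v$ is at wait and $x_l(v)=-1$. By (b), (c) and induction, the $j$-th process to the left of $v$ is at passed and has $x_l=-j-1$. For $j=n$ this process is $v$, a contradiction.

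Now suppose that a finite set $H$ of valid triples generates a proof of safety. The validity of $H$ is a first-order sentence about $\mathbb D$. Let $\mathbb D_L$ be $\mathbb D$ with $\mathbb Z$ replaced by $\mathbb Z/L\mathbb Z$.

Consider the theory saying that $s$ is a permutation whose only finite cycle is $\{\mathsf{nil}\}$, and that $0\ne\mathsf{nil}$. It is uncountably categorical and has no finite models, so it is complete. Each of its axioms holds in almost all $\mathbb D_L$. By compactness, $H$ is valid over $\mathbb D_L$ for all large $L$, and so the program is safe over $\mathbb D_L$.

But take a ring of $L+1$ processes. Let all of them clear, let the first start, and let the next $L-1$ pass. The last then reads $L-1$ and reaches err. ∎

### A.2 Proofs from Section 5

**Proof of Theorem 5.1.** Let $\Phi=\forall\vec u.\,\varphi$ be an invariant of width $k$.

*Assertions.* Let $c=(\mathbb S,X,p)$ be a chart of a region $R$. Let $\lambda$ assign locations to $R$, let $\mu$ assign data to $X$, and let $\delta$ assign data to the blank nodes. Define a state $s(c,\lambda,\mu,\delta)$ of $\mathbb S$ as follows. A node marked $x$ has location $\lambda(x)$ and value $\mu(x)$. A blank node $u$ has location $l_{\rm init}$ and value $\delta(u)$.

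For a tuple $\vec b$ with view $w$, form an assertion $F(w,\lambda)$ from $\varphi[\vec b]$ in three steps.

1. Evaluate all node atoms, and all subformulas about locations, in this state.
2. Replace the data of a node marked $x$ by the variable of $x$.
3. Replace the data of each blank node by a fresh variable, named after the first term of $\varphi$ denoting that node, and quantify these variables universally.

The result depends only on $w$ and $\lambda$. The underlying $\mathbb D$-formula is determined by the truth values of the node atoms of $\varphi$, the equalities among its node terms, which of these terms are marked, and their locations. So it belongs to a finite set $\Gamma$ that depends only on $\varphi$.

Let $F(c,\lambda)$ be the conjunction of $F(w,\lambda)$ over the views $w$ of $c$. It is finite, because $\Gamma$ and $X$ are. By construction,

$$\mu\models F(c,\lambda)\quad\Longleftrightarrow\quad s(c,\lambda,\mu,\delta)\models\Phi\ \text{ for every }\delta.\tag{1}$$

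*Triples.* Let $\lambda_0$ be constantly $l_{\rm init}$. For a view $w$ of $c$ and a node $a\in X$, consider the following triples.

- **Init:** $\{\top\}\ \epsilon\ \{F(w,\lambda_0)\}$.
- **Cont:** $\{F(c,\lambda)\}\ \langle\sigma:a\rangle\ \{F(w,\lambda')\}$, if $\sigma$ is available at $a$ and takes $\lambda$ to $\lambda'$.
- **Safe:** $\{F(c,\lambda)\}\ \epsilon\ \{\bot\}$, if $\lambda(a)=l_{\rm err}$.

Init is valid by (1), because $\Phi$ holds in the initial states of $\mathbb S$. Safe is valid by (1), because $\Phi$ excludes $l_{\rm err}$.

For Cont, let $(\mu,\mu')$ be a step of $\langle\sigma:a\rangle$ with $\mu\models F(c,\lambda)$. We have $N(a)\subseteq X$, and $p$ is injective and is a local isomorphism on $N(a)$. Hence, for every $\delta$, the command $\langle\sigma:p(a)\rangle$ leads from $s(c,\lambda,\mu,\delta)$ to $s(c,\lambda',\mu',\delta)$. The first state satisfies $\Phi$, so the second does. By (1), $\mu'\models F(w,\lambda')$.

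Take these triples for all charts in all the given atlases. Each is built from $\Gamma$, one command at most, and the nodes of one domain. The domains fall into finitely many $\simeq$-classes, so there are finitely many triples up to S-param. One representative of each generates a valid proof space $\mathcal H$ containing them all.

*Derivation.* Let $\rho=\langle\sigma_1:a_1\rangle\cdots\langle\sigma_n:a_n\rangle$ be an error run, with successive location maps $\lambda_0,\dots,\lambda_n$. Let $\mathcal A$ be the atlas of $R=\bigcup_tN(a_t)$. We claim that

$$\{\top\}\ \rho_{\le t}\ \{F(w,\lambda_t)\}\in\mathcal H$$

for every $t$ and every view $w$ occurring in $\mathcal A$.

For $t=0$ this is Init. For $t>0$, choose $c\in\mathcal A$ in which $w$ occurs and whose domain contains $a_t$. Induction and Conjunction give $\{\top\}\rho_{\le t-1}\{F(c,\lambda_{t-1})\}$. Sequencing with Cont proves the claim.

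Finally, some $a\in R$ has $\lambda_n(a)=l_{\rm err}$, and some chart of $\mathcal A$ has $a$ in its domain. The claim, Conjunction and Safe give $\{\top\}\rho\{\bot\}\in\mathcal H$. ∎

**Proof of Proposition 5.2.** Every node lies in a finite substructure, so every $N(v)$ is finite. Let $R$ be a region of a member $\mathbb S_0$. For each embedding $f$ of a basis member $\mathbb S$ into $\mathbb S_0$, take the chart $(\mathbb S,\,R\cap f(\mathbb S),\,f^{-1})$.

Given $\vec b\in\mathbb S^k$ and $a\in R$, some such embedding $f'$ has both $f(\vec b)$ and $a$ in its image. In the chart of $f'$, the tuple $f'^{-1}f(\vec b)$ has the same view as $\vec b$. So these charts form an atlas. Their domains lie in copies of finitely many finite structures. ∎

**Proof of Lemma 5.3.** Let $W_0$ consist of the $k$-views that occur in charts of $R_m$ of size at most $m$. It is finite, because $\mathcal T$ has finite type.

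Suppose that $W_{j-1}\ne\varnothing$. Let $\mathcal A$ consist of the charts of size at most $m$ whose views all lie in $W_{j-1}$. For $r\in R_m$, let $W^r\subseteq W_{j-1}$ consist of the views occurring in charts of $\mathcal A$ with $r$ in their domain.

If $W^r=W_{j-1}$ for every $r$, then $\mathcal A$ is nonempty and is an atlas, which is impossible. So we can choose $r_j$ with $W_j:=W^{r_j}\subsetneq W_{j-1}$. The process ends with the empty set. ∎

**Proof of Lemma 5.4.** Call a node *active* if it is at $l_{\rm on}$. Call an instruction of $S_m$ *done* if its position is less than $\mathit{pc}$. The invariant is the conjunction of the following statements, for all nodes $u,v$ and all $k$-tuples $\vec b$.

- **(I0)** No node is at $l_{\rm err}$.
- **(I1)** If $v$ is active, then $\mathit{id}(v)\in R_m$, the instruction $\mathsf{join}(\mathit{id}(v))$ is done, $v\simeq\mathit{id}(v)$, and $\mathit{hole}(v)\le m$. Distinct active nodes have distinct ids.
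- **(I2)** If $v$ is active, $u\in N(v)$ and $\mathit{badge}(u)\ne\mathsf{nil}$, then $u$ is active and $\mathit{badge}(u)=\mathit{id}(u)$.
- **(I3)** If the current instruction directly follows $\mathsf{show}(r)$, then every active node with id $r$ has $\mathit{hole}=\mathit{reg}$.
- **(I4)** If the pair $\mathsf{show}(r),\mathsf{differ}(r')$ is done, then active nodes with ids $r$ and $r'$ have different holes.
- **(I5)** If $\mathsf{check}(r)$ is done and $v$ is active with id $r$, then the local isomorphism from $r$ to $v$ sends each $x\in N(r)$ to an active node with id $x$.
- **(I6)** If phase 3 and exactly $j$ calls are done, and $g$ is active, then the view of $\vec b$ lies in $W_j$, where active nodes are marked by their ids.

*Expressibility.* Since $k\ge2$ and every neighbourhood contains $g$, each statement is a property of the state on the neighbourhood of one $k$-tuple. This property is invariant under local isomorphisms.

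There are finitely many classes of $k$-tuples. They are distinguished by quantifier-free formulas [5, Section 4.2], and in each class finitely many terms enumerate the neighbourhood. One data relation for each class and each pattern of locations therefore suffices to write the conjunction with width $k$.

*Initiation and safety.* Initially no node is active, so all the statements hold. Safety is (I0).

*Consecution for (I1)–(I5).* The field $m$, the holes, and the ids of active nodes never change. Nodes become active only in phase 1.

- For (I1), the instruction $\mathsf{join}(r)$ occurs once in the script, so no active node has id $r$ when it is executed.
- For (I2), a joining node erases all badges in its neighbourhood, including its own. A $\mathsf{show}$ sets the badge of an active node to its id. Nothing else changes a badge.
- (I3) is established by $\mathsf{show}(r)$, because by (I1) the executing node is the only active node with id $r$.
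- (I4) is established by $\mathsf{differ}(r')$, by (I1), (I3) and the test.
- (I5) is established by $\mathsf{check}(r)$, by (I1), (I2) and the test.

Once established, (I4) and (I5) persist, because phase 1 is over.

*Consecution for (I6).* Consider any state that satisfies (I1), (I4) and (I5) and in which phase 3 is done. Let $X$ be the set of ids of active nodes, and let $p$ send each id to its owner. By (I1) and (I5), $X$ is closed and $p$ is a placement. By (I1) and (I4), the active nodes have distinct holes in $\{1,\dots,m\}$. So the state defines a chart of $R_m$ of size at most $m$.

In particular, after the last $\mathsf{check}$ all views lie in $W_0$.

Suppose that $v$ executes $\mathsf{call}(r_j)$. Then $v$ is active, and so is $g\in N(v)$, by (I5). By (I6), all views of the chart lie in $W_{j-1}$. Its domain contains $r_j$, so they all lie in $W_j$ by Lemma 5.3. The call does not change the chart.

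*Consecution for (I0).* If a node could execute $\mathsf{fail}$, then $g$ would be active for the same reason. By (I6), every view would lie in $W_J=\varnothing$. So $\mathsf{fail}$ is never enabled. ∎

**Proof of Lemma 5.5.** Let a finite set $H$ of valid triples generate the proof space. Derivations about $\rho_m$ use only words whose nodes are $\simeq$-equivalent to nodes of members, so we discard all other triples.

For a triple with word $\langle\sigma_1:a_1\rangle\cdots\langle\sigma_n:a_n\rangle$, let $U$ consist of the nodes of its assertions and of all the $N(a_t)$. Choose $q\ge1$ with $q\ge(n+1)|U|$ for every triple in $H$. Every conjunct in a derived triple is a renamed conjunct from $H$, so it has at most $q$ nodes.

*Local models.* A *local model* of such a word assigns a nonempty set $K(Z)$ of maps $Z\to\mathbb D$ to each $Z\subseteq\mathbb T\times\{0,\dots,n\}$ with $|Z|\le q$. We require three properties.

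1. For $Z'\subseteq Z$, the set $K(Z')$ consists exactly of the restrictions of the maps in $K(Z)$.
2. If $N(a_t)\times\{t-1,t\}\subseteq Z$, then every $f\in K(Z)$ obeys the relation of $\langle\sigma_t:a_t\rangle$ there.
3. If $z\notin N(a_t)$ and $(z,t-1),(z,t)\in Z$, then $f(z,t-1)=f(z,t)$ for every $f\in K(Z)$.

The model *satisfies* an assertion at time $t$ if each conjunct, with node set $Y$, holds for every $f\in K(Y\times\{t\})$. No local model satisfies $\bot$. A triple is *robust* if every local model of its word that satisfies the precondition at time $0$ satisfies the postcondition at time $n$.

*Every derived triple is robust.* Consider first a triple of $H$, a local model satisfying its precondition, and a conjunct of its postcondition with node set $Y$. By property 1, any $f\in K(Y\times\{n\})$ extends to a map in $K(U\times\{0,\dots,n\})$. By properties 2 and 3, the extension is a true execution of the word, once we give all other nodes a constant value. By property 1 it starts in the precondition. Validity shows that $f$ satisfies the conjunct.

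Conjunction clearly preserves robustness. So does Sequencing, since a local model of $\rho\rho'$ splits into local models of $\rho$ and $\rho'$ that agree at the common time.

For S-param, let $\beta:V\to V'$ be the local isomorphism used, and take a local model of the renamed word. Pull it back along $\beta$ on $V$, and give all nodes outside $V$ one constant value. The commands access only $V$, and $\beta$ preserves their semantics. So the result is a local model of the original word. It satisfies the original precondition or postcondition exactly when the given model satisfies the renamed one. Robustness is therefore preserved.

*A local model of $\rho_m$.* Let $m\ge2q$ and $R=R_m$. For $h:R\to\{1,\dots,m\}$, define a valuation $\mu^h_0$ as follows. It selects the script $S_m$, has $\mathit{pc}=\mathit{reg}=1$, and has all ids and badges $\mathsf{nil}$. Its holes are given by $h$ on $R$ and are $1$ elsewhere.

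Obtain $\mu^h_t$ by performing the effects of the first $t$ instructions of $\rho_m$, ignoring the tests. All the tests in fact succeed, with one exception: $\mathsf{differ}(r')$ after $\mathsf{show}(r)$ requires $h(r)\ne h(r')$. The checks succeed because $|R|\ge2$, so phase 2 sets every badge in $R$.

The value $\mu^h_t(z)$ depends on $h$ at no more than two arguments. One is $z$ itself, if $z\in R$. The other, if $z=g$, is the node most recently shown. Let $\mathrm{dep}(Z)$ collect these arguments over all $(z,t)\in Z$, so that $|\mathrm{dep}(Z)|\le2q\le m$. Put

$$K(Z)=\{\,(z,t)\mapsto\mu^h_t(z)\ :\ h\text{ is injective on }\mathrm{dep}(Z)\,\}.$$

These sets are nonempty. Property 1 holds because an injection from $\mathrm{dep}(Z')$ into $\{1,\dots,m\}$ extends to one from $\mathrm{dep}(Z)$. Property 3 is immediate.

For property 2, only a step $\mathsf{differ}(r')$ following $\mathsf{show}(r)$ needs checking. There $Z$ contains $(r',t-1)$ and $(g,t-1)$. So $r,r'\in\mathrm{dep}(Z)$, and $h(r)\ne h(r')$.

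Thus $\rho_m$ has a local model, and $\{\top\}\rho_m\{\bot\}$ is not robust. It is therefore not derivable for any $m\ge2q$. ∎

### A.3 Proofs from Section 6

We use Neumann's separation lemma [14]: if a group acts on a set with no finite orbit, and $A,B$ are finite subsets, then $\gamma A\cap B=\varnothing$ for some group element $\gamma$.

**Proof of Lemma 6.1.** Let $G$ be the group of bijective placements of $M$. For finite $Y\subseteq M$, let $G_Y$ be the pointwise stabilizer of $Y$, and let $\mathrm{acl}(Y)$ be the union of its finite orbits.

Since $G$ is oligomorphic, $|\mathrm{acl}(Y)|$ is bounded in terms of $|Y|$. The set $\mathrm{acl}(Y)$ is closed, because fixing $y$ fixes $N(y)$ pointwise. Also $\mathrm{acl}(\mathrm{acl}(Y))=\mathrm{acl}(Y)$, because $G_{\mathrm{acl}(Y)}$ has finite index in $G_Y$.

Let $e$ bound $|N(\vec b)|$ for $k$-tuples $\vec b$ of members. Let $m$ bound $|\mathrm{acl}(Y)|$ for $|Y|\le e+1$.

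*Generic charts.* Consider charts with domain $X\subseteq M$, where $X=\mathrm{acl}(X)$ and $|X|\le m$. Call such a chart *generic* if every finite closed $F\supseteq X$ has a placement in a member whose restriction to $X$ has the same set of views as the chart.

For fixed $X$ there are only finitely many possible sets of views. For each set that is not generic, choose an $F$ witnessing this. Let $F_X$ be the union of $X$ and these witnesses. Then the restriction to $X$ of any placement of $F_X$ is generic. In particular, generic charts exist.

*The atlas property.* Let $w$ be a view of a generic chart with domain $X$, and let $a\in M$. Let $Y\subseteq X$ be the set of marks in $w$. Put

$$X'=\mathrm{acl}(Y\cup\{a\}),\qquad F_0=F_{X'}\cup X.$$

Then $|X'|\le m$. The group $G_X$ has no finite orbit outside $X$. By Neumann's lemma there are $\gamma_0,\dots,\gamma_e\in G_X$ such that the sets $\gamma_i(F_0\setminus X)$ are pairwise disjoint.

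By genericity, there is a placement $p$ of $\bigcup_i\gamma_i(F_0)$ in a member such that some tuple $\vec b$ has view $w$ under $p|_X$. Since $|N(\vec b)|\le e$, some $p\gamma_i(F_0\setminus X)$ is disjoint from $N(\vec b)$.

Let $p'$ be the restriction of $p\gamma_i$ to $X'$. It extends to $F_{X'}$, so it is generic, and its domain contains $a$. It agrees with $p$ on $X\cap X'\supseteq Y$, and it sends no element of $X'\setminus X$ into $N(\vec b)$. Hence $\vec b$ has view $w$ under $p'$.

Finally, identify a region $R$ with its image in $M$, and restrict each generic chart to $X\cap R$. This only erases the marks outside $R$ from each view. The restricted charts therefore form an atlas of $R$. ∎

For Theorem 6.3 we use rooted forests whose vertices are coloured from a fixed finite set. Embeddings are injective, preserve colours and the parent relation, and send roots to roots. Subforests are closed under ancestors. A forest is *oligomorphic* if its automorphism group has finitely many orbits on $d$-tuples for each $d$.

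**Lemma A.1.** *For every sequence of finite forests of bounded height, there are a subsequence $F_1,F_2,\dots$ and an oligomorphic forest $M$ with the following properties. Every $F_i$ embeds in $M$, and every finite subforest of $M$ embeds in almost all $F_i$.*

*Proof.* We use induction on the height bound $h$. The case of empty forests is trivial.

For a sequence of *trees* of height at most $h$, pass to a subsequence with constant root colour, and apply the induction hypothesis below the roots. This proves the lemma for trees, with $M$ a tree. It also shows that these trees are well-quasi-ordered by embedding, since $F_1$ then embeds in a later $F_i$.

Now take a sequence of forests. For a finite tree $S$, let $n_i(S)$ count the components of $F_i$ in which $S$ embeds. By diagonalization, we may assume that for every $S$ the sequence $n_i(S)$ either is bounded or tends to infinity. Call $S$ *rare* in the first case and *frequent* in the second.

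There are finitely many minimal rare trees, and one of them embeds in each rare component. So the number of rare components of $F_i$ is bounded, and we may assume that it is a constant $c$. Applying the tree case $c$ times gives oligomorphic trees $M_1,\dots,M_c$ for these components.

The frequent trees form a downward closed subset of a well-quasi-order. Such a set is a finite union of directed downward closed sets $I_1,\dots,I_e$ [11]. Apply the tree case to a cofinal increasing sequence in $I_j$. This gives an oligomorphic tree $M'_j$ whose finite subtrees are, up to isomorphism, exactly the members of $I_j$.

Let $M$ be the disjoint union of $M_1,\dots,M_c$ and countably many copies of each $M'_j$. It is oligomorphic, and every $F_i$ embeds in it.

A finite subforest of $M$ consists of finite subtrees of $M_1,\dots,M_c$ and finitely many frequent trees. For large $i$, the former embed in the rare components of $F_i$. The latter embed in distinct other components, because their counts $n_i$ tend to infinity. ∎

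**Proof of Theorem 6.3.** Suppose that simple paths have at most $d$ nodes. We first encode each region as a forest of *bags*.

For each connected component $C$ of its access graph, choose a longest path $Q$ in $C$. Make $B=C\cap\bigcup_{x\in Q}N(x)$ a root bag, and recursively attach below it the trees of the components of $C\setminus B$.

Any two longest paths in a connected graph meet. So the longest paths in $C\setminus B$ are shorter than $Q$, and the height is at most $d$. The bags have bounded size.

At every stage, the neighbours of $C$ outside $C$ lie in ancestor bags. If $y\in B$, then $N(y)\subseteq N(x)$ for some $x\in Q$, so $N(y)$ lies in $B$ and its ancestors. Hence the union of the bags from a root down to any given bag is closed.

List the nodes of each bag. Colour the bag by the isomorphism type of this union as an access structure, together with the lists. By finite type, there are finitely many colours.

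A coloured forest whose branches all occur in such encodings determines an access structure. Its nodes are the pairs of a vertex and a position in the bag, and the colours prescribe the neighbourhoods. Embeddings of forests induce placements, and oligomorphic forests give oligomorphic access structures.

Suppose now that for each $m$ some region $R_m$ has no atlas of rank $k$ and size at most $m$. Apply Lemma A.1 to their encodings. We obtain an oligomorphic access structure $M$ in which infinitely many $R_m$ can be placed. Every finite closed subset of $M$ can be placed in some $R_m$, and hence in a member. Lemma 6.1 gives atlases of one bounded size for infinitely many $R_m$, a contradiction. ∎

**Proof of Proposition 6.4.** Let $R$ be a whole ring with more than $k$ processes, together with its global node. Let $\mathcal A$ be an atlas of rank $k$ for $R$, in either family.

If a chart of $\mathcal A$ marks $j\le k$ processes, apply the atlas property to a tuple listing them and to a further process of $R$. Repeating this gives a chart $(\mathbb S,X,p)$ that marks $k+1$ processes. Then $\mathbb S$ is a whole ring, since the added substructures have at most $k$ processes.

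Let $x\in X$ be a data node of the ring, and let $a\in R$ be the process with $l(a)=x$. The ring $\mathbb S$ has a process $b$ with $l(b)=p(x)$. The view of $b$ also occurs at some $b'$ in a chart $p'$ whose domain contains $a$. There

$$l(b')=p'(x)=l(p'(a)).$$

In every member, a data node is the left node of at most one process. So $b'=p'(a)$. Thus $b$ is marked $a$, and $a\in X$.

The same argument applies to $r$. Since $X$ is closed, it follows that $X=R$. Atlases are therefore unbounded, and Theorem 4.1(2) applies. ∎

**Proof of Proposition 6.5.** *Atlases are unbounded.* Let $R$ be a path with data nodes $x_0,\dots,x_n$, where the process $a_i$ joins $x_{i-1}$ and $x_i$. Take an atlas of rank 2.

We claim that whenever one of its charts $p$ marks $x_i$ and $x_n$ with $i<n$, the first process $b$ on the path from $p(x_i)$ to $p(x_n)$ is marked $a_{i+1}$.

We use downward induction on $i$. Suppose that $b$ is not marked $a_{i+1}$. The view of $(b,p(x_n))$ also occurs in a chart $p'$ that marks $a_{i+1}$. Views preserve betweenness, so the path from $p'(x_i)$ to $p'(x_n)$ does not start with $p'(a_{i+1})$.

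As the member is a tree, the path from $p'(x_{i+1})$ to $p'(x_n)$ must then go back through $p'(a_{i+1})$. This is absurd if $i+1=n$, and otherwise it contradicts the claim for $i+1$.

Some chart marks both $x_0$ and $x_n$. By the claim, it marks all of $R$.

*Completeness.* We repeat the proof of Theorem 5.1, replacing the atlas of $R$ by the set of all *folded charts*. A folded chart is a member with marks from $R$ on a closed set of at most $9k$ nodes, subject to two conditions.

- On the neighbourhood of each marked node $v$, the marking is the local isomorphism from $v$ to its mark.
- Two marked processes with a common end have different marks.

Marks may otherwise repeat. The assertions, equivalence (1), and the triples Init and Safe do not use the injectivity of marks. Every node of $R$ is a mark in some folded chart. It remains to provide a valid triple Cont for each view $w$ and each $a\in R$.

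Let $w$ occur at $\vec b$. Erase the marks outside $N(\vec b)$, which leaves at most $3k$ marked nodes. If $a$ is a process, consider each node that is marked by an end of $a$ but is not an end of a process marked $a$. Attach to it a new edge marked $a$, oriented as $a$ is, leading to a new leaf marked by the other end of $a$.

The result is a folded chart $c$. Attaching leaves does not change betweenness among the old nodes, so $\vec b$ still has view $w$.

The nodes marked $a$ now have pairwise disjoint neighbourhoods. Together these neighbourhoods contain exactly the nodes with marks in $N(a)$. A step $(\mu,\mu')$ of $\langle\sigma:a\rangle$ is therefore mirrored by executing $\sigma$ at each node marked $a$ in turn. This leads from $s(c,\lambda,\mu,\delta)$ to $s(c,\lambda',\mu',\delta)$, so Cont is valid.

All the triples used have at most $9k+1$ nodes. By finite type, there are finitely many of them up to S-param. The derivation of $\{\top\}\rho\{\bot\}$ is unchanged. ∎
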